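# An explicit moment map in generalized Kähler geometry for every volume form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Streets and Ustinovskiy showed that Goto's scalar curvature is a moment map on the almost generalized Kähler structures that are *adapted* to a volume form. We remove the adaptedness hypothesis. For every compact generalized complex manifold and every volume form, we give a closed formula for an equivariant moment map on the space of all compatible structures. This solves a problem posed by Goto in October 2026. The density of the moment map has modulus of continuity $1/\log(1/r)$, and this is optimal. We also extend the Riemannian formula for Goto's scalar curvature to non-integrable structures, and we remove the "generically symplectic" hypothesis from results on solitons and on the Mabuchi one-form.

## 1. Introduction

### 1.1 Setting

Let $M^{2n}$ be a closed connected manifold with a closed 3-form $H_0$ and a volume form $\mu$. On $E=TM\oplus T^*M$ we use
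$$\langle Y+\xi,Z+\eta\rangle=\tfrac12(\xi(Z)+\eta(Y)),\qquad [Y+\xi,Z+\eta]=[Y,Z]+\mathrm{Lie}_Y\eta-i_Zd\xi+i_Zi_YH_0 .$$
For a section $a$, put $L_a=[a,\cdot\,]$, and let $\operatorname{div}a$ be the $\mu$-divergence of its vector part.

Fix an integrable generalized complex structure $\mathbb J$. Let $\mathcal B$ be the space of almost generalized complex structures $\mathbb I$ that commute with $\mathbb J$ and satisfy $\langle-\mathbb I\mathbb J\cdot,\cdot\rangle>0$. It is the space of sections of a bundle with fibres $\mathcal B_x\cong U(n,n)/(U(n)\times U(n))$. The fibres and $\mathcal B$ carry the Kähler forms
$$\varpi_p(v,w)=\tfrac14\operatorname{tr}(pvw),\qquad \Omega=\int_M\varpi\;\mu .$$

The pair $(\mathbb J,\mu)$ has a canonical infinitesimal symmetry $\mathcal L$, the *modular derivation*, recalled in §2. Up to sign it is the $\operatorname{div}_\mu\mathbb J$ of [ASU]. Let $X$ be its vector field. A structure $\mathbb I$ is *adapted* if $\mathcal L\mathbb I=0$.

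A function $u$ acts on $\mathcal B$ by $L_{\mathbb Jdu}$. The functions whose action preserves $\mu$ form the Lie algebra
$$\mathfrak h=\{u\in C^\infty(M):Xu=0\},\qquad \{u,v\}=2\langle\mathbb Jdu,dv\rangle .$$
We write $S=S(\mathbb I,\mathbb J,\mu)$ for four times Goto's scalar curvature. For a Kähler metric with its own volume form, $S$ is the Riemannian scalar curvature.

### 1.2 Previous results

* Apostolov, Streets and Ustinovskiy [ASU, Theorem 1.1], using a variation formula of Goto, proved that $S$ is a moment map on the adapted locus. They computed $S$ for integrable $\mathbb I$ [ASU, Theorem 1.2]. Assuming $\mathbb J$ generically symplectic, they showed that solitons are adapted and constructed a Mabuchi one-form.
* Goto [G1, revised July 2026] showed that $S$ is a "modified" moment map on $\mathcal B$. He obtained an equivariant moment map on $\mathcal B$ *when the adapted locus is nonempty*.
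* Goto [G2, October 2026] treated arbitrary $\mu$ when $\mathbb J$ is a symplectic structure and $\mathbb I$ is an ordinary almost complex structure. His density is an $L^\infty$ function given by Kingman's ergodic theorem. He asks whether a smooth density always exists [G2, Problem 1.3 and the text before it]. He also asks whether an equivariant moment map exists on $\mathcal B$ in general [G2, Problem 1.4].

The adapted locus is often empty. For example, it is empty for every $\mu$ when $\mathbb J$ comes from a holomorphic Poisson structure on a manifold with nonzero real first Chern class (Proposition 4.1).

### 1.3 New results

Let $\Phi_t$ be the flow of $\mathcal L$, covering the flow $\phi_t$ of $X$. Put $\mathbb I^t=\Phi_t^*\mathbb I$, so that $\partial_t\mathbb I^t=\mathcal L\mathbb I^t$. For $p,q,r\in\mathcal B_x$, let $\operatorname{Ar}(p,q,r)$ be the integral of $\varpi$ over the geodesic triangle with these vertices. Define functions on $M$ by
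$$\boxed{\ \mathcal A(\mathbb I)=\frac1{2\log2}\int_0^\infty\operatorname{Ar}(\mathbb I^{-t},\mathbb I,\mathbb I^{t})\,\frac{dt}{t^2},\qquad \mathbf m(\mathbb I)=S(\mathbb I,\mathbb J,\mu)+\mathcal A(\mathbb I).\ }\tag{1.1}$$

**Theorem A.** *For every $(\mathbb J,\mu)$ and every $\mathbb I\in\mathcal B$, the integral (1.1) converges uniformly on $M$. The map $\mathbf m$ is an equivariant moment map for the action of $\mathfrak h$ on all of $\mathcal B$. More precisely:*

1. *For $u\in\mathfrak h$ and any smooth path $\mathbb I_s$ in $\mathcal B$,*
$$\frac d{ds}\int_Mu\,\mathbf m(\mathbb I_s)\,\mu=-\Omega(L_{\mathbb Jdu}\mathbb I,\dot{\mathbb I}),\qquad \frac d{ds}\int_Mu\,\mathcal A(\mathbb I_s)\,\mu=-\Omega(u\,\mathcal L\mathbb I,\dot{\mathbb I}).$$
2. *Both $\mathbf m$ and $\mathcal A$ commute with every Courant automorphism preserving $(\mathbb J,\mu)$. For $u,v\in\mathfrak h$,*
$$\Omega(L_{\mathbb Jdu}\mathbb I,L_{\mathbb Jdv}\mathbb I)=-\int_M\{u,v\}\,\mathbf m(\mathbb I)\,\mu .$$
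3. *If $\mathbb I$ is adapted, then $\mathbf m(\mathbb I)=S$.*

Up to normalization, Theorem A restricts to [ASU, Theorem 1.1] on the adapted locus. It solves [G2, Problem 1.4].

A *density* for the moment map at $\mathbb I$ is a function $a$ with $\int ua\,\mu=\int u\,\mathbf m(\mathbb I)\mu$ for all $u\in\mathfrak h$ of mean zero. Write $\operatorname{osc}_a(r)=\sup\{|a(x)-a(y)|:d(x,y)\le r\}$.

**Theorem B.**

1. *One always has $\operatorname{osc}_{\mathbf m(\mathbb I)}(r)=O(1/\log(1/r))$ as $r\to0$.*
2. *Take the flat Kähler torus $(\mathbb R/2\pi\mathbb Z)^2$, with $\mathbb J$ symplectic and $\mu=e^{-\sin x\sin y}dx\wedge dy$. Every continuous density $a$ satisfies*
$$\liminf_{r\to0}\ \operatorname{osc}_a(r)\log(1/r)>0 .$$
*The same holds for the moment map of [G2], which therefore need not have a smooth, or even Hölder, density.*

Each $\mathbb I\in\mathcal B$ determines almost bihermitian data $(g,b,I,J)$ [Gu]. The $\pm1$-eigenbundles of $-\mathbb I\mathbb J$ are $C_\pm=\{v_\pm=v+(b\pm g)(v,\cdot)\}$. On $(C_+,C_-)$, the structure $\mathbb I$ acts as $(I,J)$ and $\mathbb J$ acts as $(I,-J)$. Put
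$$H=H_0+db,\qquad \mu=e^{-f}dV_g,\qquad \nabla^\pm=\nabla\pm\tfrac12g^{-1}H,$$
$$R^{H,f}=R-\tfrac1{12}|H|^2+2\Delta f-|df|^2,\qquad \mathrm{Rc}^{H,f}=\mathrm{Rc}-\tfrac14H^2+\nabla^2f-\tfrac12(d^*H+i_{\nabla f}H).$$
Norms of tensors on $M$ are full tensor norms.

**Theorem C.** *For every $\mathbb I\in\mathcal B$,*
$$S=R^{H,f}+\tfrac18\left(|\nabla^+I|^2+|\nabla^-J|^2\right).$$
*The last term vanishes identically if and only if $\mathbb I$ is integrable.*

The integrable case is [ASU, Theorem 1.2]. The almost Kähler case with $f=0$ is the classical formula for the Hermitian scalar curvature.

**Theorem D.** *Let $(\mathbb I,\mathbb J)$ be generalized Kähler, of any type.*

1. *It is adapted to $\mu$ if and only if $\mathrm{Rc}^{H,f}(J\cdot,I\cdot)=\mathrm{Rc}^{H,f}$. In particular, every compact generalized Kähler–Ricci soliton is adapted and has constant $\mathbf m$.*
2. *Suppose it is adapted to $\mu$, with $\int\mu=1$. Let $\mathcal F$ be its torus-invariant generalized Kähler class (§7). Every $m\in\mathcal F$ has a canonical adapted volume form $\mu_m$. The Mabuchi one-form on $\mathcal F$ is closed and is monotone along geodesics.*
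3. *The number $\bar S=\int S\mu_m$ is constant on $\mathcal F$. Perelman's functional satisfies $\lambda(m)\le\bar S$, with equality exactly when $S(m,\mu_m)$ is constant. Its critical points on $\mathcal F$ are exactly the structures with constant scalar curvature for some adapted volume form.*

The existence of a global primitive of the Mabuchi one-form, left open in [ASU], is not settled here.

**Sources of ideas.** Correcting $S$ by the long-time behaviour of the modular flow is Goto's approach in [G2]. Shelukhin [Sh] combined bounded triangle areas with moment maps. Cuneo [Cu] showed abstractly that almost additive sequences have continuous additive representatives; (1.1) is an explicit, equivariant version of this. The frame calculus below is the flux formalism of double field theory, as in [SV]. The Kähler case of Theorem D(3) is due to Inoue [In].

## 2. Scalar curvature in a moving frame

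Let $\mathbb I$ be an almost generalized complex structure. Choose a local pure spinor $\psi$ annihilated by its $i$-eigenbundle $E^{1,0}$, whose Mukai pairing $(\psi,\bar\psi)$ is a constant multiple of $\mu$. With $d_{H_0}=d-H_0\wedge$, there is a unique real local section $\zeta_{\mathbb I}$ of $E$ such that
$$d_{H_0}\psi=-\tfrac i2\,\zeta_{\mathbb I}\cdot\psi+N\cdot\psi,\qquad N\in\Lambda^3E^{0,1}.\tag{2.1}$$
Here $N=0$ exactly when $\mathbb I$ is integrable; see [G1, §4]. Changing the phase of $\psi$ adds an exact 1-form to $\zeta_{\mathbb I}$. Replacing $\mu$ by $e^{-h}\mu$ adds $\mathbb I\,dh$.

On spinors, $L_a\psi=d_{H_0}(a\cdot\psi)+a\cdot d_{H_0}\psi$. Let $c_{\mathbb I}(a)=(L_a\psi,\bar\psi)/(\psi,\bar\psi)$ be the $\psi$-component of $L_a\psi$. In this notation, Goto's definition [G1, Definition 4.1] reads
$$\tfrac14S=-\tfrac12\operatorname{Im}c_{\mathbb J}(\zeta_{\mathbb I})-\tfrac12\operatorname{Im}c_{\mathbb I}(\zeta_{\mathbb J})-\tfrac12\langle\zeta_{\mathbb I},\zeta_{\mathbb J}\rangle .\tag{2.2}$$

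An *$\mathbb I$-frame* is a local frame $(e_A)$ of $E$ in which the pairing and $\mathbb I$ have constant coefficients. Given one, define the skew endomorphism $\ell_a$ by $\ell_ae_A=[a,e_A]$.

Differential forms are spinors for $E$ tensored with half-densities. So an $\mathbb I$-frame gives a spinor $\psi=\psi_0\otimes\mu^{1/2}$ as above, with $\psi_0$ constant in the frame.

**Lemma 2.1.** *For this spinor,*
$$\langle\zeta_{\mathbb I},a\rangle=\tfrac14\operatorname{tr}(\mathbb I\ell_a)+\tfrac12\operatorname{div}(\mathbb Ia).\tag{2.3}$$
*Moreover,*
$$S=2\langle\zeta_{\mathbb I},\zeta_{\mathbb J}\rangle-\operatorname{div}(\mathbb I\zeta_{\mathbb J}+\mathbb J\zeta_{\mathbb I}).\tag{2.4}$$

*Proof.* The operator $L_a$ acts on $\psi_0$ by the spin lift of $\ell_a$, and on $\mu^{1/2}$ by $\frac12\operatorname{div}a$. For $\ell\in\mathfrak{so}(E)$, the $\psi_0$-component of $\ell\cdot\psi_0$ is a $U(n,n)$-invariant linear function of $\ell$. It equals $in$ at $\ell=\mathbb I$, so it is $-\frac i4\operatorname{tr}(\mathbb I\ell)$. Hence
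$$c_{\mathbb I}(a)=\tfrac12\operatorname{div}a-\tfrac i4\operatorname{tr}(\mathbb I\ell_a).\tag{2.5}$$

The section $a'=a-i\mathbb Ia$ annihilates $\psi$, so $L_{a'}\psi=a'\cdot d_{H_0}\psi$. Taking $\psi$-components and using (2.1) gives
$$c_{\mathbb I}(a)-ic_{\mathbb I}(\mathbb Ia)=-i\langle a-i\mathbb Ia,\zeta_{\mathbb I}\rangle .$$
The imaginary part is (2.3). It follows that $-\operatorname{Im}c_{\mathbb I}(a)=\langle\zeta_{\mathbb I},a\rangle-\frac12\operatorname{div}(\mathbb Ia)$. Substituting this and its analogue for $\mathbb J$ in (2.2) gives (2.4). ∎

**The modular derivation.** Since $L_{dh}=0$, the derivation $\mathcal L:=L_{\zeta_{\mathbb J}}$ is globally defined and natural in $(\mathbb J,\mu)$. For the spinor $\psi$ of $\mathbb J$, equation (2.1) shows that $\zeta_{\mathbb J}\cdot\psi$ is $d_{H_0}$-closed. Therefore
$$\mathcal L\psi=-\tfrac i2\langle\zeta_{\mathbb J},\zeta_{\mathbb J}\rangle\psi ,$$
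so $\mathcal L$ preserves $\mathbb J$. By (2.5) it also preserves $\mu$.

Integrability gives $L_{\mathbb Ja}\mathbb J=\mathbb JL_a\mathbb J$, and so $L_{\mathbb Jdu}\mathbb J=0$. Taking $a=du$ in (2.3) gives $Xu=\operatorname{div}(\mathbb Jdu)$. This justifies the description of $\mathfrak h$ in §1.1.

The next formula is Goto's. We include a short proof, which fixes the constants.

**Lemma 2.2.** *For any path in $\mathcal B$ and any $u\in C^\infty(M)$,*
$$\int_Mu\,\dot S\,\mu=-\Omega(L_{\mathbb Jdu}\mathbb I,\dot{\mathbb I})+\Omega(u\,\mathcal L\mathbb I,\dot{\mathbb I}).\tag{2.6}$$

*Proof.* Put $\sigma=\frac12\mathbb I\dot{\mathbb I}$. It is skew, and it satisfies $\dot{\mathbb I}=[\sigma,\mathbb I]$ and $\operatorname{tr}(\mathbb I\sigma)=0$. Move the $\mathbb I$-frame by $\dot e_A=\sigma e_A$ and keep the $\mathbb J$-frame fixed. Then $\dot\ell_a=L_a\sigma+[\sigma,\ell_a]$, so
$$\frac d{ds}\operatorname{tr}(\mathbb I\ell_a)=\operatorname{tr}(\mathbb I\,L_a\sigma)=-\operatorname{tr}(\sigma L_a\mathbb I)=2\varpi(L_a\mathbb I,\dot{\mathbb I}).$$
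Here the formula for $\varpi$ is applied to arbitrary endomorphisms anticommuting with $\mathbb I$. By (2.3),
$$2\langle\dot\zeta_{\mathbb I},a\rangle=\varpi(L_a\mathbb I,\dot{\mathbb I})+\operatorname{div}(\dot{\mathbb I}a).\tag{2.7}$$
In particular, $\dot\zeta_{\mathbb I}$ is a global section.

Differentiate (2.4) and use (2.7) with $a=\zeta_{\mathbb J}$:
$$\dot S=\varpi(\mathcal L\mathbb I,\dot{\mathbb I})-\operatorname{div}(\mathbb J\dot\zeta_{\mathbb I}).$$
Integration by parts gives $-\int u\operatorname{div}(\mathbb J\dot\zeta_{\mathbb I})\mu=-2\int\langle\dot\zeta_{\mathbb I},\mathbb Jdu\rangle\mu$. Now apply (2.7) with $a=\mathbb Jdu$. ∎

## 3. Areas of triangles

Fix a fibre $\mathcal B_x$. Its tangent space at $p$ consists of the skew endomorphisms that commute with $\mathbb J$ and anticommute with $p$. They are symmetric for the Euclidean product $\langle-p\mathbb J\cdot,\cdot\rangle$. The Riemannian norm is $|w|^2=\frac14\operatorname{tr}w^2$, and the geodesics from $p$ are $s\mapsto e^{2s\sigma}p$ with $\sigma\in T_p\mathcal B_x$.

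The function $\operatorname{Ar}$ is smooth, alternating and $U(n,n)$-invariant. By the theorem of Domic and Toledo [DT], there is a constant $c_n$ such that
$$|\operatorname{Ar}(p,q,r)|\le c_n\quad\text{for all }p,q,r.\tag{3.1}$$

For $q=e^{2\sigma}p$, the Cayley transform is
$$C(p,q):=(p+q)^{-1}(p-q)=\tanh\sigma .$$
It lies in both $T_p\mathcal B_x$ and $T_q\mathcal B_x$. Since $E$ has rank $4n$, we have $|C(p,q)|\le\sqrt n$. For moving points $p,q$, put
$$\kappa(p,q)=\tfrac14\operatorname{tr}\big(C(p,q)(\dot p+\dot q)\big),\qquad\text{so that}\qquad|\kappa(p,q)|\le\sqrt n\,(|\dot p|+|\dot q|).\tag{3.2}$$

**Lemma 3.1.** *For moving points $p,q,r$,*
$$\frac d{ds}\operatorname{Ar}(p,q,r)=\kappa(p,r)-\kappa(p,q)-\kappa(q,r).$$

*Proof.* Fix $p$ and define a 1-form by $\theta_p(w)=\frac14\operatorname{tr}(C(p,q)w)$ for $w\in T_q\mathcal B_x$. We first show that $d\theta_p=\varpi$.

Let $U=(p+q)^{-1}$. Then $C=2Up-1$, and the identity $p(p+q)=(p+q)q$ gives $Up=qU$. Therefore
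$$d\theta_p(v,w)=\tfrac12\operatorname{tr}(-UvUpw+UwUpv)=\tfrac12\operatorname{tr}\big(U(q+p)vUw\big)=\tfrac12\operatorname{tr}(Uwv).$$
We have $qU+Uq=1$, and $wv$ commutes with $q$. Hence $2\operatorname{tr}(Uwv)=-\operatorname{tr}(qwv)=4\varpi(v,w)$, as required.

The form $\theta_p$ vanishes along geodesics through $p$. Indeed, $\operatorname{tr}(\tanh(s\sigma)\,\sigma q)=0$ because $\sigma$ anticommutes with $q$. By Stokes' theorem,
$$\operatorname{Ar}(p,q,r)=\int_{[q,r]}\theta_p=\int_{[q,r]}(\theta_p-\theta_q).$$
Since $\theta_p-\theta_q$ is closed, the derivative in $r$ is $\frac14\operatorname{tr}\big((C(p,r)-C(q,r))\dot r\big)$. Sum over cyclic permutations and use $C(q,p)=-C(p,q)$. ∎

We also need a Frullani integral. If $K$ is smooth and bounded on $[0,\infty)$, with $K(0)=0$, then
$$\frac1{2\log2}\int_0^\infty\big(2K(t)-K(2t)\big)\frac{dt}{t^2}=K'(0).\tag{3.3}$$
Indeed, the integral over $[\varepsilon,\infty)$ equals $2\int_\varepsilon^{2\varepsilon}K(t)t^{-2}dt$, which tends to $2\log 2\cdot K'(0)$.

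## 4. The moment map

### Proof of Theorem A

Write $\delta_t=\operatorname{Ar}(\mathbb I^{-t},\mathbb I,\mathbb I^t)$. It vanishes at $t=0$. So does its $t$-derivative, by Lemma 3.1 and $C(p,p)=0$. Thus $\delta_t/t^2$ extends smoothly across $t=0$, jointly in $t$, the point of $M$, and any parameter. Together with (3.1), this gives uniform convergence.

If $\mathbb I$ is adapted, then $\mathbb I^t=\mathbb I$ and $\delta_t=0$. This proves (3).

For (1), let $\mathbb I_s$ be a path and put $k_t=\kappa(\mathbb I_s,\mathbb I_s^t)$. The flow $\Phi_t$ acts by Kähler isometries between fibres, so $|\dot{\mathbb I}^t|=\phi_t^*|\dot{\mathbb I}|$. By (3.2),
$$|k_t|\le2\sqrt n\,\sup_M|\dot{\mathbb I}|\qquad\text{for all }t.$$
Also $C(\mathbb I,\mathbb I^t)=\frac t2\,\mathbb I\,\mathcal L\mathbb I+O(t^2)$, so
$$k_t=t\,\varpi(\mathcal L\mathbb I,\dot{\mathbb I})+O(t^2).$$

Lemma 3.1 and invariance under $\Phi_{-t}$ give
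$$\partial_s\delta_t=\phi_{-t}^*k_{2t}-\phi_{-t}^*k_t-k_t .$$
This is bounded uniformly in $t$, so we may differentiate (1.1) under the integral sign.

For $u\in\mathfrak h$, the signed measure $u\mu$ is $\phi_t$-invariant. Setting $K(t)=\int uk_t\,\mu$, we get $\int u\,\partial_s\delta_t\,\mu=K(2t)-2K(t)$. By (3.3),
$$\frac d{ds}\int_Mu\,\mathcal A\,\mu=-K'(0)=-\Omega(u\,\mathcal L\mathbb I,\dot{\mathbb I}).$$
Adding (2.6) proves (1).

For (2), an automorphism preserving $(\mathbb J,\mu)$ commutes with $\Phi_t$ and preserves $\operatorname{Ar}$. So it commutes with $\mathcal A$. It commutes with $S$ by Lemma 2.1.

Now apply (1) along the flow of $L_{\mathbb Jdv}$, which covers $\mu$-preserving diffeomorphisms $\chi_s$. This gives
$$-\Omega(L_{\mathbb Jdu}\mathbb I,L_{\mathbb Jdv}\mathbb I)=\frac d{ds}\Big|_{0}\int_M(\chi_{-s}^*u)\,\mathbf m(\mathbb I)\,\mu=\int_M\{u,v\}\,\mathbf m(\mathbb I)\,\mu .\qquad∎$$

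**Goto's extended algebra.** In [G1] the algebra $\mathfrak h$ is extended by an abelian copy of itself. Up to normalization, an element $w$ of this copy acts by $w\mathcal L\mathbb I$. The last argument, applied to $\mathcal A$, gives
$$\Omega(w\mathcal L\mathbb I,L_{\mathbb Jdv}\mathbb I)=-\int_M\{w,v\}\,\mathcal A\,\mu .$$
Also $\Omega(w\mathcal L\mathbb I,w'\mathcal L\mathbb I)=0$. Hence $(\mathbf m,\mathcal A)$ is an infinitesimally equivariant moment map for the whole extension.

### Non-adapted examples

Write $\zeta_{\mathbb J}=X+\xi$ locally. Then $\mathcal L=\mathrm{Lie}_X+\beta$, where $\beta(Y+\eta)=-i_YB$ and $B=d\xi-i_XH_0$. If $\mathbb I$ is adapted, then $\mathcal L$ preserves $C_+$, which means
$$\mathrm{Lie}_Xg=0,\qquad \mathrm{Lie}_Xb=B.\tag{4.1}$$

**Proposition 4.1.** *Suppose that $H_0=0$ and that the pure spinor line of $\mathbb J$ has nonzero real first Chern class. Then the adapted locus is empty for every $\mu$.*

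*Proof.* Under $\psi\mapsto e^{i\vartheta}\psi$, the form $\xi$ changes by $-2d\vartheta$. So $B=d\xi$ represents a nonzero multiple of that Chern class. If (4.1) holds, then $X$ generates a torus of isometries, and the average of $B=\mathrm{Lie}_Xb$ over this torus is zero. Averaging preserves cohomology classes, which is a contradiction. ∎

For a holomorphic Poisson structure, the spinor line is isomorphic to the canonical bundle, up to conjugation. This gives the examples mentioned in §1.2.

In the next situation the correction term is local. It includes the "$(g,I,J)$-adapted" volume forms of [ASU], which need not be adapted.

**Proposition 4.2.** *Suppose that $X=0$, or that $\mathbb I$ is integrable and $X$ preserves $(g,I,J)$. Then, in the splitting of $E$ with $b=0$,*
$$\mathcal A(\mathbb I)=-\tfrac12\operatorname{tr}(\beta\mathbb I).$$

*Proof.* For integrable $\mathbb I$ one has $H=-d^c_I\omega_I$ [Gu]. So in either case the flow of $X$ preserves $H$, $\mathbb I$, $\mathbb J$ and $\mu$, and hence commutes with $\mathcal L$. It follows that $\mathrm{Lie}_X\beta=0$, that $[\beta,\mathbb J]=0$, and that $\mathbb I^t=e^{t\beta}\mathbb Ie^{-t\beta}$.

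For $\beta\in\mathfrak u(n,n)$, let $\alpha(\beta,q)$ be the integral (1.1) for the curve $e^{t\beta}qe^{-t\beta}$. The proof of Theorem A(1), with $M$ replaced by a point, gives
$$d_q\alpha(w)=-\varpi([\beta,q],w)=-\tfrac12\operatorname{tr}(\beta w).$$
Thus $\alpha=-\frac12\operatorname{tr}(\beta q)+c(\beta)$, where $c$ is invariant under conjugation and $c(2\beta)=2c(\beta)$. Our $\beta$ is nilpotent, so it is conjugate to $2\beta$ by the Jacobson–Morozov theorem. Hence $c(\beta)=0$. ∎

When $X=0$, Lemma 2.1 now gives $\mathbf m=-\operatorname{div}(\mathbb J\zeta_{\mathbb I})$. For example, take a Kähler manifold, with $\mathbb J$ its complex structure and $\mathbb I$ its symplectic structure. Then $\zeta_{\mathbb I}=\mathbb I\,df$, and
$$\mathbf m=\Delta f-|df|^2=-e^f\Delta e^{-f}.$$
This is constant exactly when $\omega^n$ is a constant multiple of $\mu$. So Theorem A contains the Calabi–Yau equation with prescribed volume form, as well as the constant scalar curvature equation.

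## 5. Proof of Theorem B

**(1)** Choose a connection on $E$ that preserves the pairing and $\mathbb J$. Since $M$ is compact, iterating the time-one map shows that the $C^1$ norm of $\mathbb I^t$ is at most $Ce^{C|t|}$. Lemma 3.1, applied to covariant derivatives, gives $|d\delta_t|\le Ce^{Ct}$ for $t\ge0$.

Split (1.1) into the ranges $[0,1]$, $[1,T]$ and $[T,\infty)$. The first part is smooth. On the second use the derivative bound, and on the third use (3.1). After enlarging $C$,
$$\operatorname{osc}_{\mathcal A}(r)\le Cre^{CT}+C/T\qquad(T\ge1).$$
Take $T=\frac1{2C}\log(1/r)$. Since $S$ is smooth, this proves (1).

**(2)** Let $f=\sin x\sin y$ and $\omega=dx\wedge dy$, and let $j_0$ be the flat complex structure. Here $\mathcal L=\mathrm{Lie}_X$ with $X=j_0\nabla f$. The fibre $\mathcal B_x$ is the hyperbolic plane of $\omega$-compatible complex structures $j$, via $\mathbb I=\operatorname{diag}(j,-j^*)$. In these terms $\varpi(v,w)=\frac12\operatorname{tr}(jvw)$.

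*Step 1: integrals over closed orbits.* Where $X\neq0$, define a 1-form on each fibre by
$$\theta_j(w)=-\frac{\omega(X,jwX)}{\omega(X,jX)} .$$
It is invariant under the flow. In a symplectic basis starting with $X$, write
$$j=\frac1{z_2}\begin{pmatrix}z_1&-z_1^2-z_2^2\\1&-z_1\end{pmatrix},\qquad z_2>0 .$$
Then $\theta=-dz_1/z_2$ and $\varpi=-dz_1\wedge dz_2/z_2^2=d\theta$. The integral of $\theta$ over a geodesic segment has absolute value at most $\pi$.

Put $h_t=\int_{[\mathbb I,\mathbb I^t]}\theta$. By Stokes' theorem, $\delta_t=\phi_{-t}^*h_t+h_t-\phi_{-t}^*h_{2t}$. Integrate over a closed orbit $\gamma$ with respect to time and apply (3.3):
$$\oint_\gamma\mathcal A=\oint_\gamma\theta(\mathrm{Lie}_Xj_0).$$

With $e=X/|X|$, we have
$$\theta(\mathrm{Lie}_Xj_0)=-\frac{g(X,[X,j_0X])}{|X|^2}=2\nabla^2f(e,e)-\Delta f .$$
The quantity $\nabla^2f(e,e)=g(\nabla_XX,j_0X)/|X|^2$ is the angular velocity of $X$ along the orbit. Hence, with $\operatorname{rot}$ the turning number,
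$$\oint_\gamma(\mathcal A+\Delta f)=4\pi\operatorname{rot}(\gamma).\tag{5.1}$$

*Step 2: a jump across the critical level.* For $0<|c|<1$, let $\Pi_a(c)$ be the time integral of $a$ over $\{f=c\}$. This level set consists of two simple closed orbits. They run clockwise if $c>0$ and counterclockwise if $c<0$.

Let $a$ be a continuous density. After adding a constant, it represents $\mathbf m$ on all of $\mathfrak h$. Put $a'=a-S+\Delta f$. Testing against functions of $f$, and using the coarea formula and (5.1), gives
$$\Pi_{a'}(-c)-\Pi_{a'}(c)=16\pi\qquad(0<c<1).\tag{5.2}$$

*Step 3: comparing the two levels.* Map $\{f=c\}$ to $\{f=-c\}$ by $y\mapsto-y$ where $|\sin y|\le|\sin x|$, and by $x\mapsto-x$ elsewhere. This bijection preserves the time measure and moves points by at most $\pi\sqrt c$.

On the first part the time measure is $|dx|/|\sin x\cos y|$, with $|\sin x|\ge\sqrt c$ and $|\cos y|\ge\sqrt{1-c}$. The second part is symmetric. So the total time is $O(\log(1/c))$. For small $c$, (5.2) now yields
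$$16\pi\le C\operatorname{osc}_{a'}(\pi\sqrt c)\,\log(1/c).$$
Since $a-a'$ is smooth, the claim follows.

*Step 4: Goto's moment map.* At $j_0$, the density in [G2, Theorem 1.1] is $\Delta f-|df|^2-2r^0_{-f}$. Here $r^0_{-f}$ is the mean rotation speed of the linearized flow of $-X$. That flow carries $X$ to $X$, so $\oint_\gamma r^0_{-f}=-2\pi\operatorname{rot}(\gamma)$. By (5.1), his moment map agrees with ours at $j_0$. ∎

Part (2) concerns these two moment maps. It does not exclude that adding a character of $\mathfrak h$ produces one with a smoother density.

## 6. Proof of Theorem C

Use the splitting with $b=0$. Choose an $I$-unitary frame $(v_a)$ and a $J$-unitary frame $(w_\gamma)$ of $TM$. The sections $e_a=(v_a)_+$ and $e_\gamma=(w_\gamma)_-$ form both an $\mathbb I$-frame and a $\mathbb J$-frame.

Capital indices run over the whole frame and are raised with the pairing. Let $\partial_A$ be the vector part of $e_A$, and put
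$$F_{ABC}=\langle[e_A,e_B],e_C\rangle,\qquad F_A=\operatorname{div}e_A,\qquad F=F^Ae_A .$$
The coefficients $F_{ABC}$ are totally skew. The Jacobi identity for the bracket reads
$$\partial_AF_{BCD}-\partial_BF_{ACD}+\partial_CF_{ABD}-\partial_DF_{ABC}=F_{AB}{}^GF_{CDG}-F_{AC}{}^GF_{BDG}+F_{BC}{}^GF_{ADG}.\tag{6.1}$$

*Step 1: a quadratic identity.* Let $K$ be a skew endomorphism with constant coefficients $K_{AB}=\langle Ke_A,e_B\rangle$. Define $\zeta_K$ by (2.3), with $K$ in place of $\mathbb I$ and $a=e_A$. Explicitly,
$$\zeta_K=-\tfrac12(\tau+KF),\qquad\tau_A=\tfrac12F_{ABC}K^{BC}.$$
Put $s(K)=2\langle\zeta_K,\zeta_K\rangle-2\operatorname{div}(K\zeta_K)$.

We have $\operatorname{div}(K\tau)=K^{AB}\partial_B\tau_A-\langle\tau,KF\rangle$. Contracting (6.1) with $K^{AB}K^{CD}$ gives
$$K^{AB}\partial_B\tau_A=-\tfrac12\langle\tau,\tau\rangle+\tfrac14W(K),\qquad W(K):=K^{AB}K^{CD}F_{AC}{}^GF_{BDG}.$$
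All terms containing $\tau$ therefore cancel, and
$$s(K)=\tfrac14W(K)+\tfrac12\langle KF,KF\rangle+\operatorname{div}(K^2F).\tag{6.2}$$

Let $P=\frac12(\mathbb I+\mathbb J)$ and $Q=\frac12(\mathbb I-\mathbb J)$. On $(C_+,C_-)$ they act as $(I,0)$ and $(0,J)$. The right side of (2.4) is the polarization of $s$, so
$$S=s(P)-s(Q).$$

*Step 2: computing $s(P)$.* In terms of the Levi-Civita connection,
$$\langle[x,y],z\rangle=\langle\nabla_xy,z\rangle-\langle\nabla_yx,z\rangle+\langle\nabla_zx,y\rangle+\tfrac12H(x,y,z).$$
With $\Gamma_{abc}=g(\nabla_{v_a}v_b,v_c)$, this gives
$$F_{abc}=\Gamma_{abc}+\Gamma_{bca}+\Gamma_{cab}+\tfrac12H_{abc},\qquad F_{ab\gamma}=g(\nabla^+_{w_\gamma}v_a,v_b).\tag{6.3}$$

Since $\mathbb J$ is integrable, the 3-form $\varphi=(F_{abc})$ has no $(3,0)$ part. Thus
$$\varphi=\varphi(I\cdot,I\cdot,\cdot)+\varphi(I\cdot,\cdot,I\cdot)+\varphi(\cdot,I\cdot,I\cdot),$$
and so $\langle\varphi,\varphi(I\cdot,I\cdot,\cdot)\rangle=\frac13|\varphi|^2$.

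Any skew matrix $\Theta$ satisfies $\langle\Theta,\Theta(I\cdot,I\cdot)\rangle=|\Theta|^2-\frac12|[\Theta,I]|^2$. Apply this to the connection matrices in (6.3). Since the pairing is negative on $C_-$,
$$W(P)=\tfrac13\sum F_{abc}^2-\sum F_{ab\gamma}^2+\tfrac12|\nabla^+I|^2 .$$
By (6.2),
$$2s(P)=\tfrac16\sum F_{abc}^2-\tfrac12\sum F_{ab\gamma}^2-\sum\big(2v_aF_a+F_a^2\big)+\tfrac14|\nabla^+I|^2 .$$

By (6.3), the first two terms together equal $\Gamma_{abc}\Gamma_{bca}-\frac1{12}|H|^2$. Put $d_a=\operatorname{div}_gv_a$. Then $F_a=d_a-v_af$, and
$$-\sum(2v_aF_a+F_a^2)=-\sum(2v_ad_a+d_a^2)+2\Delta f-|df|^2 .$$
Expanding the curvature tensor in the frame $(v_a)$ gives $R=\Gamma_{abc}\Gamma_{bca}-\sum(2v_ad_a+d_a^2)$. Hence
$$s(P)=\tfrac12R^{H,f}+\tfrac18|\nabla^+I|^2 .$$

*Step 3: conclusion.* The map $Y+\xi\mapsto Y-\xi$ exchanges $C_+$ and $C_-$. It reverses the signs of $H$ and of the pairing, and therefore the sign of $s$. So
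$$-s(Q)=\tfrac12R^{H,f}+\tfrac18|\nabla^-J|^2 .$$
Adding the last two identities proves the formula.

For the equality case, let $V_\pm\subset C_\pm\otimes\mathbb C$ be the $i$-eigenbundles of $\mathbb I$. Integrability of $\mathbb J$ says that $(F_{ABC})$ vanishes on $V_+\oplus\bar V_-$. Given this, it vanishes on $V_+\oplus V_-$ exactly when its components along $(V_+,V_+,C_-)$ and $(V_-,V_-,C_+)$ vanish. By (6.3) and its analogue for $C_-$, this means $\nabla^+I=\nabla^-J=0$. ∎

## 7. Proof of Theorem D

**(1)** At an integrable point, the last term in Theorem C vanishes to second order. For fixed $\mu$, the first variation of the generalized Perelman energy is [OSW; GS, Chapter 6]
$$\frac d{ds}\int_MR^{H,f}\mu=-\int_M\langle\mathrm{Rc}^{H,f},\dot g-\dot b\rangle\,\mu .$$
Comparing with (2.6) for $u=1$ gives
$$\Omega(\mathcal L\mathbb I,\dot{\mathbb I})=-\int_M\langle\mathrm{Rc}^{H,f},\dot g-\dot b\rangle\,\mu .$$

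Tangent vectors to $\mathcal B$ correspond to $\mathbb J$-linear maps $\sigma:C_+\to C_-$, with $2\langle\sigma v_+,w_-\rangle=(\dot g+\dot b)(v,w)$. So $\dot g-\dot b$ ranges over the $(-1)$-eigenspace of the orthogonal involution $k\mapsto k(J\cdot,I\cdot)$. This proves the equivalence.

A soliton has $\mathrm{Rc}^{H,f}=0$, so it is adapted and $\mathbf m=R^{H,f}$. This is constant by the Bianchi identity [ASU, Proposition 4.4].

**(2)** We use [ASU, Lemmas 5.3 and 5.4], which hold in every type. A function $u$ defines a vector field $\mathbf X_u$ on the generalized Kähler class by
$$\dot{\mathbb I}=L_{\mathbb I(Idu)}\mathbb I,\qquad\dot{\mathbb J}=-L_{\mathbb J(Idu)}\mathbb J,\qquad Idu:=g(I\nabla u,\cdot),\tag{7.1}$$
and $[\mathbf X_u,\mathbf X_v]=\mathbf X_w$ with $w=-\frac12g([I,J]\nabla u,\nabla v)$. The vector part of $\mathbb J(Idu)$ is $Z_u=\frac12(JI-1)\nabla u$, so $w=Z_uv-Z_vu$.

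Choose the splitting in which the initial structure has $b=0$. By (4.1), $\mathcal L=\mathrm{Lie}_X$, and $X$ generates a torus $\mathbb T$ of symmetries. The class $\mathcal F$ consists of the endpoints of $\mathbb T$-invariant paths (7.1) with $\mathbb T$-invariant potentials $u_t$.

Along such a path, let $\Psi_t$ be the flow of $L_{\mathbb J_t(I_tdu_t)}$. Then $\Psi_t^*\mathbb J_t=\mathbb J$. Define $\mu_t$ by $\Psi_t^*\mu_t=\mu$. Since $\Psi_t$ commutes with $\mathbb T$, naturality shows that the modular derivation of $(\mathbb J_t,\mu_t)$ is still $\mathrm{Lie}_X$. So $\mu_t$ is adapted.

Suppose two paths with the same endpoint give volume forms differing by a factor $e^{-h}$. Their modular derivations agree, so $L_{\mathbb Jdh}=0$ at the endpoint. The vector part gives $(I+J)\nabla h=0$. Then $\mathbb Jdh=Idh$, and this 1-form must be closed. By the maximum principle $h$ is constant, and it is zero because both forms have mass one. Thus $\mu_m$ is well defined.

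We now argue as in [ASU, §§5–6]. Splitting $du$ along $C_\pm$ gives $(\mathbb I+\mathbb J)(Idu)=\mathbb I\mathbb Jdu-du$. After pulling back by $\Psi_t$, the deformation (7.1) therefore fixes $(\mathbb J,\mu)$ and has velocity
$$\dot{\mathbb I}=L_{\mathbb I\mathbb Jdu}\mathbb I=\mathbb I\,L_{\mathbb Jdu}\mathbb I.\tag{7.2}$$
By (2.6) with the constant function $1$, the number $\bar S$ is constant on $\mathcal F$.

The Mabuchi one-form is $\mathcal T(\mathbf X_v)=-\int v(S-\bar S)\mu_m$. By (2.6) and (7.2),
$$\mathbf X_u\big(\mathcal T(\mathbf X_v)\big)=\Omega(L_{\mathbb Jdv}\mathbb I,\mathbb IL_{\mathbb Jdu}\mathbb I)+\mathcal T(\mathbf X_{Z_uv}).$$
The first term is symmetric in $u$ and $v$, so the bracket formula gives $d\mathcal T=0$. Along a geodesic, that is, a path with $\dot u+Z_uu=0$, the same identity gives
$$\frac d{dt}\mathcal T(\mathbf X_{u_t})=\int_M|L_{\mathbb Jdu}\mathbb I|^2\mu_m\ge0 .$$

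**(3)** Perelman's $\lambda(m)$ is the lowest eigenvalue of $-4\Delta+R-\frac1{12}|H|^2$. By Theorem C, it is the minimum of $\int S(m,\nu)\,\nu$ over volume forms $\nu$ of mass one. The minimizer is the unique such $\nu$ with $S(m,\nu)$ constant. This gives $\lambda\le\bar S$ and the equality case.

Write the minimizer as $\nu=e^{-h}\mu_m$. By uniqueness, $h$ is $\mathbb T$-invariant. The modular derivation of $(\mathbb J,\nu)$ sends $\mathbb I$ to $L_{\mathbb Jdh}\mathbb I$.

The eigenvalue is simple, so its derivative can be computed with $\nu$ held fixed. Using (7.2), and (2.6) for the volume form $\nu$, we obtain
$$d\lambda(\mathbf X_u)=\int_M\varpi(L_{\mathbb Jdh}\mathbb I,\mathbb IL_{\mathbb Jdu}\mathbb I)\,\nu .$$
Taking $u=h$ shows that $m$ is critical exactly when $L_{\mathbb Jdh}\mathbb I=0$, that is, when $\nu$ is adapted. Up to scale, $\nu$ is the only volume form with constant $S$. This proves (3). ∎

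## References

[ASU] V. Apostolov, J. Streets, Y. Ustinovskiy, *Formal structure of scalar curvature in generalized Kähler geometry*, arXiv:2404.14595. Numbering follows the April 2024 version.

[Cu] N. Cuneo, *Additive, almost additive and asymptotically additive potential sequences are equivalent*, Comm. Math. Phys. 377 (2020).

[DT] A. Domic, D. Toledo, *The Gromov norm of the Kaehler class of symmetric domains*, Math. Ann. 276 (1987), 425–432.

[GS] M. Garcia-Fernandez, J. Streets, *Generalized Ricci Flow*, AMS University Lecture Series 76, 2021.

[G1] R. Goto, *Generalized scalar curvature and modified moment map in generalized Kähler geometry*, arXiv:2105.13654v2 (2026).

[G2] R. Goto, *Equivariant moment maps and the Ricci cocycle in weighted Fujiki–Donaldson theory*, arXiv:2610.24543.

[Gu] M. Gualtieri, *Generalized Kähler geometry*, Comm. Math. Phys. 331 (2014), 297–331.

[In] E. Inoue, *Entropies in μ-framework of canonical metrics and K-stability, I*, preprint, 2021.

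[OSW] T. Oliynyk, V. Suneeta, E. Woolgar, *A gradient flow for worldsheet nonlinear sigma models*, Nuclear Phys. B 739 (2006).

[Sh] E. Shelukhin, *The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures*, Comment. Math. Helv. 89 (2014).

[SV] P. Ševera, F. Valach, *Courant algebroids, Poisson–Lie T-duality, and type II supergravities*, Comm. Math. Phys. 375 (2020).
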